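\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Rec}{\mathcal R}
\newcommand{\A}{\mathbb A}
\newcommand{\x}{\mathbf x}
\newcommand{\h}{\mathsf h}
\newcommand{\M}{\mathsf M}
\newcommand{\HR}{\mathsf R}
\newcommand{\Ht}{\mathsf H}
\newcommand{\Height}{\mathsf{Height}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Uniform attachment with freezing: The height for arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
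We determine the height of a tree built by uniform attachment with freezing for every sequence of attachment and freezing steps. It equals an explicit deterministic quantity, computed from convex minorants, up to an error of the order of its square root. The constants are universal and this order cannot be improved. We also prove that, up to an event of vanishing probability, the height stochastically dominates that of the random recursive tree of the same size, uniformly over all sequences. This answers asymptotically a question of Bellin, Blanc-Renaudie, Kammerer and Kortchemski, whose exact version is known to fail.
\end{abstract}

\tableofcontents

\section{Introduction}

Uniform attachment with freezing was introduced by Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKKa,BBKKb}. It modifies the random recursive tree by letting vertices lose the ability to receive children. The basic problem is to understand how the order of the attachments and freezings shapes the tree.

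The height has been found in several regimes, each by its own method: when the number of active vertices is a power of time \cite{BBKKb}, when it is linear in time \cite{BBKKa}, and when it follows an epidemic \cite{KKS}. In this paper we find the height with no assumption on the order of the steps, and we show that the tree without freezing is asymptotically the shortest.

\paragraph{Uniform attachment with freezing.}
For $n\ge1$ and $\x=(x_1,\dots,x_n)\in\{-1,1\}^n$, put $S_j=1+x_1+\dots+x_j$. We call $\x$ \emph{admissible} if $S_j\geq1$ for all $j\le n$. The tree $\T_0$ is a single active root. At step $i$ an active vertex of $\T_{i-1}$ is picked uniformly. It receives a new active child if $x_i=1$, and it becomes frozen if $x_i=-1$. The result is $\T_i$, which has $S_i$ active vertices, and we write $\T(\x)=\T_n$. Freezing the last active vertex does not change the graph, so admissibility is no restriction. Without freezing steps one gets the random recursive tree, denoted by $\Rec_N$ when it has $N$ vertices. We set
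\[
p_i=\frac{\mathbf 1_{x_i=1}}{S_i},\qquad \h_j=\sum_{i=1}^jp_i .
\]
The number $\h_j$, written $\h_j^+$ in \cite{BBKKa,BBKKb}, is the mean height of a uniform active vertex at time $j$.

\paragraph{Height.}
Our results are stated in Sec.~\ref{sec:results}. With $I(v)=v\ln v-v+1$, they can be summarised as follows.
\begin{itemize}
\item[--] \emph{First order.} For every sequence, the height is asymptotic to the largest value of $\sum_{i\le m}p_iv_i$ over all $m\le n$ and all speeds $v_i\in[1,e]$ such that $\sum_{i\le j}p_iI(v_i)\le\ln S_j$ for all $j\le m$ (Corollary~\ref{cor:first}).
\item[--] \emph{Optimal error.} If $S_j$ is replaced by an estimate of the number of lineages at time $j$ that survive until time $m$, the formula is exact up to $O(\sqrt{\h_n})$, with Bernstein-type tails (Theorem~\ref{thm:formula}).
\item[--] \emph{Extremality.} Any tree $\T(\x)$ with $N$ vertices can be coupled with $\Rec_N$ so that it is at least as high with probability $1-o(1)$, uniformly in $\x$ (Theorem~\ref{thm:shortest}).
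\end{itemize}

\paragraph{Motivation.}
There are two reasons to consider arbitrary sequences.
\begin{itemize}
\item[--] Take a population in which all living individuals have the same birth rate and the same death rate, these rates depending in any way on time and on the history of the population size. Given the order $\x$ of births and deaths, its family tree is $\T(\x)$. A bound that is uniform in $\x$ thus gives the number of generations in all such models, including epidemics with several waves and populations with bottlenecks.
\item[--] It was asked in \cite{BBKKa} whether the height always stochastically dominates that of the recursive tree of the same size. This is a question about all sequences at once.
\end{itemize}

\paragraph{Main ideas.}
In the time scale $\h$, the height along a lineage is close to a Poisson process, and running it at speed $v$ costs $I(v)$ per unit time. The cost must be paid for by the logarithm of the number of surviving lineages. Such constraints, and their solution by convex hulls, are familiar from generalised random energy models \cite{BK04} and time-inhomogeneous branching random walks \cite{FZ12,Mal15}. Here the environment has no regularity and no scaling limit, the genealogy is random, and the highest vertex may appear at any time. For the upper bound we build one family of exponential tilts that serves all final times and has small entropy at every scale. For the lower bound we use a weighted second moment in the spirit of \cite{Lyo92}. The path is confined to a tube whose width is the cube root of the cost already paid; the exponent $1/3$ is the one found in \cite{Mal15}.

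Extremality needs a different argument, since an error $O(1)$ is already too large. We first exhibit a recursive tree inside $\T(\x)$, which disposes of sequences with much freezing. For the others, a product supermartingale in the style of \cite{McK75} shows that freezing the members of a family one at a time is better for the height than freezing them all at once. We then use the fact that the upper tail of the height of a Yule tree is a convex function of its mean size.

\paragraph{Relation with earlier work.}
The height of $\Rec_N$ is asymptotic to $e\ln N$ \cite{Dev87,Pit94}, and it is known up to $O(1)$ \cite{AF13}. For general sequences, \cite{BBKKa} shows that $\Height(\T_n)/\h_n$ lies asymptotically in $[1,e]$, and that it tends to $1$ if $\h_n/\ln n\to\infty$. The latter case covers the regimes of \cite{BBKKb}. When $\h_n$ is of order $\ln n$, the limit was found for linear sequences in \cite{BBKKa}, and for the SIR infection tree by Kammerer, Kortchemski and S\'enizergues \cite{KKS}.

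Brandenberger, Briend, Cairns, Khanfir and Kortchemski \cite{BBCKK} observed that exact stochastic domination fails. They proved that the height is always at least $e\ln N-5\ln\ln N$ with high probability, which is below the height of $\Rec_N$ by a term of order $\ln\ln N$. Theorem~\ref{thm:shortest} removes this gap.

Apart from standard inequalities, the proof of Theorem~\ref{thm:formula} is self-contained, and that of Theorem~\ref{thm:shortest} uses only the estimate \eqref{eq:AF} from \cite{AF13}.

\paragraph{Plan of the paper.}
The statements are in Sec.~\ref{sec:results}. Sec.~\ref{sec:lineages} contains moment estimates for lineages. The formula for the height is proved in Sec.~\ref{sec:formula}, and the comparison with the recursive tree in Sec.~\ref{sec:comparison}. Appendix~\ref{sec:tube} proves a confinement lemma for random walks.

\section{Height: main results}\label{sec:results}

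Throughout, $C$ denotes a universal constant which may change from line to line.

\subsection{A formula for every sequence}

Let $\x$ be admissible of length $n$. For $0\le j\le m\le n$ set
\begin{equation}\label{eq:ell}
\kappa_i=\frac{\mathbf 1_{x_i=1}}{S_i(S_i-1)},\qquad
\rho_{j,m}=\frac1{S_m}+\sum_{i=j+1}^m\kappa_i,\qquad
\ell_{j,m}=\ln\Big(1+\frac1{\rho_{j,m}}\Big),
\end{equation}
where $\kappa_i=0$ at freezing steps. Neither $\h_j$ nor $\ell_{j,m}$ changes when $j$ crosses a freezing step. So there is a function $\ell_m$ on $[0,\h_m]$ that interpolates the points $(\h_j,\ell_{j,m})$ linearly. Let $\check\ell_m$ be its greatest convex minorant. By Lemma~\ref{lem:ell}, its slopes lie in $[0,1]$. Let $\Psi:[0,1]\to[1,e]$ be the inverse of $I$, and define
\[
M_m=\int_0^{\h_m}\Psi\big(\check\ell_m'(t)\big)\,\mathrm dt,\qquad
\M(\x)=\max_{1\le m\le n}M_m .
\]
In particular $\h_n\le\M(\x)\le e\h_n$.

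\begin{theorem}\label{thm:formula}
There is a universal constant $C$ such that, for every $n\geq 1$, every admissible $\x$ of length $n$ and every $s\ge1$,
\[
\P\Big(\big|\Height(\T(\x))-\M(\x)\big|>C\big(\sqrt{s\,\h_n}+s\big)\Big)\le Ce^{-s}.
\]
\end{theorem}

Hence $\E[\Height(\T(\x))]=\M(\x)+O(\sqrt{\M(\x)})$, and the variance of the height is at most $C$ times its mean.

No deterministic centring gives a smaller order of error for all sequences. Indeed, for $\x=(1,-1)^k(1)^{N-1}$ with $N\geq2$, the height is $\Height(\Rec_N)$ plus an independent $\mathrm{Bin}(k,1/2)$ variable. Its fluctuations are of order $\sqrt{\h_n}$ as soon as $k\ge\ln N$.

\subsection{Logarithmic and polynomial regimes}

At first order the formula simplifies. Put
\[
\M^\circ(\x)=\max\Big\{\sum_{i\le m}p_iv_i\ :\ m\le n,\quad v_i\in[1,e],\quad \sum_{i\le j}p_iI(v_i)\le\ln S_j\ \text{ for all }j\le m\Big\}.
\]

\begin{corollary}\label{cor:first}
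For every $n$, let $\x^n$ be any admissible sequence of length $n$. Then
\[
\Height(\T(\x^n))\big/\M^\circ(\x^n)\longrightarrow1
\]
in $\mathbb L^p$ for all $p\ge1$. If the $\x^n$ are the prefixes of one infinite sequence, the convergence also holds almost surely.
\end{corollary}

As an illustration, let $a\in(0,1]$ and $b>0$. Suppose that $\h_n\sim(1/a+1/b)\ln n$ and that, uniformly in $j$,
\[
\ln S_j=\min\big(a\h_j,\ (1+b/a)\ln n-b\h_j\big)+o(\ln n).
\]
The error term is harmless by Lemma~\ref{lem:primal}(ii). The constraint is concave in $\h_j$, so constant speeds are optimal by Jensen's inequality. The height divided by $\ln n$ therefore tends to
\[
\max_{1\le v\le\Psi(a)}\frac{(1+b/a)v}{I(v)+b}=
\begin{cases}
(1+b/a)/\ln(1+b)&\text{if }1+b\le\Psi(a),\\
\Psi(a)/a&\text{otherwise.}
\end{cases}
\]
For $a=2c/(1+c)$, the second value is the constant found in \cite{BBKKa} for $S_j\approx cj$. For $a=1-1/\lambda$ and $b=1/m_\lambda-1$, in the notation of \cite{KKS}, the two values are those of the two phases of the infection tree.

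In the setting of \cite{BBKKb}, Theorem~\ref{thm:formula} gives the second term of the height. The transition at $\alpha=1/2$ found there for scaling limits is invisible in the first term, but it appears in the second.

\begin{corollary}\label{cor:alpha}
Let $\alpha\in(0,1)$, and let $\x^n$ be admissible of length $n$, with walk $S^n$. Assume, as in \cite{BBKKb}, that $t\mapsto n^\alpha/S^n_{\lfloor nt\rfloor}$ converges to $1/f$ in $\mathrm L^1([0,1])$ and in $\mathrm L^2_{\mathrm{loc}}((0,1))$, for some $f:[0,1]\to\mathbb R_+$. If $\alpha>1/2$, assume also that $\liminf_n n^{-\alpha}\min_{n/2\le i\le n}S^n_i>0$. Then, in $\mathbb L^p$ for all $p\geq1$,
\[
\frac{\Height(\T(\x^n))-\h_n}{\sqrt{\h_n\ln n}}\longrightarrow\sqrt{2(2\alpha-1)_+}.
\]
\end{corollary}

\subsection{The recursive tree is asymptotically the shortest}

Let $\mathbb X_N$ be the set of admissible sequences with $N-1$ attachment steps, that is, whose tree has $N$ vertices.

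\begin{theorem}\label{thm:shortest}
As $N\to\infty$,
\[
\max_{\x\in\mathbb X_N}\ \sup_{k}\Big(\P\big(\Height(\Rec_N)\ge k\big)-\P\big(\Height(\T(\x))\ge k\big)\Big)\longrightarrow0 .
\]
Moreover,
\[
\min_{\x\in\mathbb X_N}\E[\Height(\T(\x))]=\E[\Height(\Rec_N)]-o(1)=e\ln N-\tfrac32\ln\ln N+O(1).
\]
\end{theorem}

The first maximum is positive for all $N\ge4$ by \cite[Sec.~2.2]{BBCKK}, so the limit cannot be replaced by an identity. We do not know whether the term $o(1)$ in the second assertion is zero.

\section{Lineages in uniform attachment trees with freezing}\label{sec:lineages}

In this section and the next we fix an admissible $\x$ of length $n$. Table~\ref{tab} collects the main notation.

\begin{table}[htbp]
\caption{Main notation.}\label{tab}
\centering
\begin{tabular}{cl}
\toprule
$\A_j$ & active vertices at time $j$\\
$\A_{j,m}$ & elements of $\A_j$ on the lineage of some element of $\A_m$\\
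$\Ht(v)$ & height of the vertex $v$\\
$\xi_i(v)$ & height gained at step $i$ by the lineage of $v$\\
$P$, $E$ & law of independent Bernoulli$(p_i)$ variables $\xi_i$, and its expectation\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The time-reversed description}\label{ssec:reverse}

The \emph{lineage} of $v\in\A_m$ is the sequence $v^{(i)}\in\A_i$, $0\le i\le m$, defined backwards from $v^{(m)}=v$. If $v^{(i)}$ was created at step $i$, then $v^{(i-1)}$ is its parent and $\xi_i(v)=1$. Otherwise $v^{(i-1)}=v^{(i)}$ and $\xi_i(v)=0$. We call $\xi(v)=(\xi_i(v))_{i\le m}$ the \emph{marks} of $v$. Their sum is $\Ht(v)$. The set $\A_{j,m}=\{v^{(j)}:v\in\A_m\}$ decreases with $m$.

We use the following form of the growth-coalescent construction of \cite{BBKKa}. Number the elements of each $\A_i$ from $1$ to $S_i$, uniformly and independently. Encode step $i$ by the map $v^{(i)}\mapsto v^{(i-1)}$, read in these numberings, together with the number of the new vertex if there is one. The conditional law of this code does not depend on the past. So \emph{the codes of different steps are independent}, and we may reveal them backwards in time.

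At a freezing step the map is injective. At an attachment step, the numbers in $\A_i$ of the new vertex and of its parent form a uniform ordered pair of distinct numbers, each pair having probability $\kappa_i$. These two are the only elements with the same image.

In particular, the marks of the vertex of $\A_m$ with any given number have law $P$.

\subsection{First and second moments}

\begin{lemma}\label{lem:first}
For $j\le m$ and $F:\{0,1\}^j\to\mathbb R_+$, we have $\E\big[\sum_{u\in\A_{j,m}}F(\xi(u))\big]\le e^{\ell_{j,m}}E[F]$.
\end{lemma}

\begin{proof}
The numbers of the elements of $\A_{j,m}$ depend only on the codes of steps $j+1,\dots,m$. So the left-hand side equals $\E[K_j]E[F]$, where $K_i=\#\A_{i,m}$. We bound $\E[K_j]$ as in \cite[Sec.~6.5]{BBKKb}. Given the later steps, $K_{i-1}=K_i-1$ with probability $\kappa_iK_i(K_i-1)$, and $K_{i-1}=K_i$ otherwise. By Jensen's inequality, $k_i=\E[K_i]-1$ satisfies
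\[
k_{i-1}\le k_i-\kappa_ik_i^2\le\frac{k_i}{1+\kappa_ik_i}.
\]
Since $k_m\le S_m$, backward induction gives $k_j\le1/\rho_{j,m}$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $j_0<m$, and let $F:\{0,1\}^m\to\mathbb R_+$ depend only on the coordinates $i>j_0$, with $E[F]=1$. Put $F_j=E[F\mid\xi_1,\dots,\xi_j]$ and $W=S_m^{-1}\sum_{v\in\A_m}F(\xi(v))$. Then $\E[W]=1$ and
\[
\Var(W)\le\frac{\|F_m\|_\infty}{S_m}+4\sum_{j=j_0+1}^m\kappa_j\|F_j\|_\infty ,
\]
where the norms are essential suprema under $P$.
\end{lemma}

\begin{proof}
We have $\E[W^2]=\E[F(\xi(V))F(\xi(V'))]$, where $V,V'$ are independent uniform elements of $\A_m$. The event $V=V'$ contributes $E[F^2]/S_m\le\|F_m\|_\infty/S_m$.

Now follow two distinct lineages backwards through an attachment step $i$. They merge with marks $(1,0)$ with probability $\kappa_i$, and likewise with marks $(0,1)$. They stay distinct with marks $(1,0)$ with probability
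\[
p_i\,\frac{S_i-2}{S_i-1}\le p_i(1-p_i),
\]
and likewise with marks $(0,1)$. They stay distinct with marks $(0,0)$ with probability $1-2p_i\le(1-p_i)^2$. Thus every transition without a merger has at most the probability that it has under $P\otimes P$.

It follows that the event that the lineages are still distinct at time $j_0$ contributes at most $E[F]^2=1$. A merger at step $j>j_0$ contributes at most
\[
2\kappa_j\,E\big[F_j(\xi_1,\dots,\xi_{j-1},1)\,F_j(\xi_1,\dots,\xi_{j-1},0)\big].
\]
As $p_j\le1/2$, the second factor in the expectation is at most $2F_{j-1}$. So this contribution is at most $4\kappa_j\|F_j\|_\infty$.
\end{proof}

\section{Height: the variational formula}\label{sec:formula}

In this section we write $\h=\h_n$ and $\Height=\Height(\T(\x))$.

\subsection{Deterministic estimates}

For $\theta\in[0,1]$ put $J(\theta)=I(e^\theta)=\int_0^\theta ye^y\,\mathrm dy$. The function $\Psi$ is increasing and concave, and
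\begin{equation}\label{eq:J}
\theta^2/2\le J(\theta)\le\theta^2,\qquad \Psi(\sigma)-1\le3\sqrt\sigma,\qquad \Psi(\sigma)-1\sim\sqrt{2\sigma}\quad(\sigma\to0).
\end{equation}
We shall use summation by parts in the following form. If $0<\theta_1\le\dots\le\theta_K$, $Y_0=B_0=0$ and $Y_k\le B_k$ for all $k$, then
\begin{equation}\label{eq:abel}
\sum_{k=1}^K\frac{Y_k-Y_{k-1}}{\theta_k}\le\sum_{k=1}^K\frac{B_k-B_{k-1}}{\theta_k}.
\end{equation}

\begin{lemma}\label{lem:ell}
We have $\rho_{j,m}\ge1/S_j$, $\ \ell_{0,m}\le\ln2$, and $0\le\ell_{j,m}-\ell_{j-1,m}\le p_j$.
\end{lemma}

\begin{proof}
At an attachment step $\kappa_j=1/S_{j-1}-1/S_j$, and at a freezing step $1/S_{j-1}\le1/S_j$. The first claim follows by backward induction, and it implies the second. At an attachment step,
\[
e^{\ell_{j,m}-\ell_{j-1,m}}-1=\frac{\kappa_j}{\rho_{j,m}(1+\rho_{j-1,m})}\le\frac{\kappa_jS_j}{1+1/(S_j-1)}=p_j.\qedhere
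\]
\end{proof}

The endpoints of the maximal affine pieces of $\check\ell_m$ are among the $\h_j$, and $\check\ell_m=\ell_m$ at these points. For $\beta=(\beta_j)_{j\le m}$ with nonnegative entries, put
\[
\mathcal P_m(\beta)=\max\Big\{\sum_{i\le m}p_iv_i:\ v_i\in[1,e],\ \ \sum_{i\le j}p_iI(v_i)\le\beta_j\text{ for all }j\le m\Big\}.
\]
We call $p_iI(v_i)$ the \emph{cost} of step $i$.

\begin{lemma}\label{lem:primal}
The following hold.
\begin{itemize}
\item[(i)] $M_m=\mathcal P_m\big((\ell_{j,m}-\ell_{0,m})_j\big)$.
\item[(ii)] $\mathcal P_m(\beta+\delta)\le\mathcal P_m(\beta)+3\sqrt{\h\delta}$ for every constant $\delta\ge0$.
\item[(iii)] $|\M(\x)-\M^\circ(\x)|\le3\sqrt{\h\ln(2+4\h)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Only attachment steps enter the sums below.

For (i), let $J(\theta_i)$ be the slope of $\check\ell_m$ on $[\h_{i-1},\h_i]$. The speeds $e^{\theta_i}$ are feasible and give the value $M_m$. For any feasible $v$, the sum $\sum_{i\le j}p_i(I(v_i)-J(\theta_i))$ is nonpositive at the right end of each maximal affine piece. If the first piece has slope zero, this forces $v_i=1$ on it. On the other pieces, convexity of $I$ gives $v_i-e^{\theta_i}\le(I(v_i)-J(\theta_i))/\theta_i$. Applying \eqref{eq:abel} to these pieces yields $\sum p_i(v_i-e^{\theta_i})\le0$.

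For (ii), take speeds that are feasible for $\beta+\delta$, and replace each cumulative cost $c$ by $(c-\delta)_+$. The new speeds are feasible for $\beta$. The cost of step $i$ drops by some $\delta_i\ge0$, with $\sum\delta_i\le\delta$. By concavity, $v_i$ drops by at most $\Psi(\delta_i/p_i)-1\le3\sqrt{\delta_i/p_i}$. The Cauchy--Schwarz inequality gives the claim.

For (iii), let $\underline S_j=\min_{j\le i\le m}S_i$. Cumulative costs are nondecreasing, so $\M^\circ(\x)=\max_m\mathcal P_m((\ln\underline S_j)_j)$. Lemma~\ref{lem:ell} and the bound $\kappa_i\le2p_i/S_i$ give $1\le\underline S_j\,\rho_{j,m}\le1+2\h$. Hence $|\ell_{j,m}-\ell_{0,m}-\ln\underline S_j|\le\ln(2+4\h)$, and we apply (i) and (ii).
\end{proof}

Theorem~\ref{thm:formula} is easy when $s\ge\h$. Let $N$ be the number of vertices. At the $k$-th attachment $S_i\le k+1$, so
\begin{equation}\label{eq:hN}
\h\ge\ln N-1\geq \ln(n/2)-1 .
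\end{equation}
The vertex created at step $i$ satisfies $\E[e^{\Ht(v)}]=e\prod_{l<i}(1+p_l(e-1))\le e^{1+(e-1)\h}$. Summing over the vertices, $\E[e^{\Height}]\le e^{2+e\h}$. Markov's inequality and the bound $\M(\x)\le e\h$ settle this case. In the next two subsections we assume that
\[
1\le s<\h,\qquad\text{and we put}\qquad \eta=\sqrt{s/\h}.
\]

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\P\big(\Height>\M(\x)+C\sqrt{s\h}\big)\le e^{-s}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of tilts.}
Put $\theta_k=k^2\eta$, and let $K\ge1$ be the largest integer with $\theta_K\le1$. For $t\in[0,\h]$ let $j(t)=\min\{j:\h_j\ge t\}$, and set
\[
\mathcal G_k=\big\{j(a\h/l^3):\ 1\le l\le k,\ a\in\{0,\dots,l^3\}\big\}.
\]
These sets increase with $k$, contain $0$, and satisfy $\#\mathcal G_k\le2k^4$. A \emph{grid tuple} is a sequence $j_1\le\dots\le j_k$ with $j_l\in\mathcal G_l$ for all $l$. For any $0=j_0\le j_1\le\dots\le j_k$ and $u\in\A_{j_k}$, put
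\[
Y^{j_1,\dots,j_k}(u)=\sum_{l=1}^k\ \sum_{j_{l-1}<i\le j_l}\big(\theta_l\,\xi_i(u)-p_i(e^{\theta_l}-1)\big).
\]
As a function of the marks, $e^Y$ has mean at most $1$ under $P$. Finally, let $a_k=2s+15\ln((k+1)!)$.

\emph{Step 2: a good event.}
We claim that the following two properties hold with probability at least $1-e^{-s}$.
\begin{itemize}
\item[(a)] For all $k<K$, all grid tuples $(j_1,\dots,j_k)$, all $m\ge j_k$ with $\ell_{j_k,m}\le17k^4s$ and all $u\in\A_{j_k,m}$,
\[Y^{j_1,\dots,j_k}(u)\le\ell_{j_k,m}+1+a_k.\]
\item[(b)] For all grid tuples $(j_1,\dots,j_{K-1})$, all $m\ge j_{K-1}$ and all $v\in\A_m$,
\[Y^{j_1,\dots,j_{K-1},m}(v)\le\ln S_m+a_K.\]
\end{itemize}
For (a), fix the tuple and an integer $1\le r\le18k^4s$. Among the $m$ with $\lceil\ell_{j_k,m}\rceil=r$, the smallest one gives the largest set $\A_{j_k,m}$. By Lemma~\ref{lem:first}, this set contains some $u$ with $Y(u)>r+a_k$ with probability at most $e^{-a_k}$.

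For (b), fix the tuple and consider the process
\[
\frac1{S_m}\sum_{v\in\A_m}\exp\big(Y^{j_1,\dots,j_{K-1},m}(v)\big),\qquad m\ge j_{K-1},
\]
a variant of the martingale used in \cite{KKS}. A freezing step preserves it in conditional mean. An attachment step $i$ multiplies it in conditional mean by $(1+y)e^{-y}\le1$, where $y=p_i(e^{\theta_K}-1)$. So it is a nonnegative supermartingale with initial mean at most $1$, and its supremum exceeds $e^{a_K}$ with probability at most $e^{-a_K}$.

At each level $k\le K$ we have used at most $18k^4s\prod_{l\le k}2l^4\le18s((k+1)!)^9$ events. The probability of failure is thus at most $18se^{-2s}\sum_{k\ge1}((k+1)!)^{-6}\le e^{-s}$.

\emph{Step 3: choice of the tilt.}
Assume (a) and (b), and fix $m\geq1$ and $v\in\A_m$. Define a nondecreasing step function $\theta(\cdot)$ on $(0,\h_m)$ by $J(\theta(t))=\check\ell_m'(t)$. Put $t_0=0$ and $t_k=\sup\{t:\theta(t)<(k+1)^2\eta\}$, with $\sup\varnothing=0$. Then $t_K=\h_m$, each $t_k$ is one of the $\h_j$, and
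\[
\ell_m(t_k)=\check\ell_m(t_k)\le1+\int_0^{t_k}J(\theta(t))\,\mathrm dt\le17k^4s,
\qquad
|\theta(t)-\theta_k|\le3k\eta\quad\text{on }(t_{k-1},t_k).
\]
For $k<K$, let $j_k$ be the largest element of $\mathcal G_k$ not exceeding $j(t_k)$. This defines a grid tuple, and $t_k-\h/k^3\le\h_{j_k}\le t_k$. Put $j_K=m$, $Y_0=0$ and $Y_k=Y^{j_1,\dots,j_k}(v^{(j_k)})$. Since $\ell_m$ is nondecreasing and $\ln S_m\le\ell_{m,m}$, properties (a) and (b) give
\[
Y_k\le B_k:=\int_0^{t_k}J(\theta(t))\,\mathrm dt+2+a_k,\qquad1\le k\le K.
\]
Let $g(\theta)=(e^\theta-1)/\theta$, so that $0\le g'\le1$ on $(0,1]$. By the definition of $Y$,
\[
\Ht(v)=\sum_{k=1}^K\frac{Y_k-Y_{k-1}}{\theta_k}+\sum_{k=1}^K(\h_{j_k}-\h_{j_{k-1}})\,g(\theta_k).
\]
We bound the first sum by \eqref{eq:abel}. In the second, replacing each $\h_{j_k}$ by $t_k$ changes the value by at most $\sum_{k<K}\h k^{-3}(\theta_{k+1}-\theta_k)\le C\h\eta$. Therefore
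\[
\Ht(v)\le\sum_{k=1}^K\int_{t_{k-1}}^{t_k}\frac{J(\theta(t))+e^{\theta_k}-1}{\theta_k}\,\mathrm dt
+\frac{2+2s}\eta+\sum_{k\ge1}\frac{15\ln(k+1)}{k^2\eta}+C\h\eta .
\]
With $\theta=\theta(t)$, the integrand equals
\[
e^\theta+\frac{e^{\theta_k}-e^\theta-(\theta_k-\theta)e^\theta}{\theta_k}\le e^\theta+\frac e2\cdot\frac{(3k\eta)^2}{k^2\eta}\le\Psi(\check\ell_m'(t))+13\eta .
\]
As $s/\eta=\h\eta=\sqrt{s\h}$, we get $\Ht(v)\le M_m+C\sqrt{s\h}$. Every vertex belongs to some $\A_m$ with $m\ge1$, so the proposition follows.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every $1\le m\le n$, we have $\P\big(\max_{v\in\A_m}\Ht(v)<M_m-C\sqrt{s\h}\big)\le Ce^{-s}$.
\end{proposition}

We shall construct a law $Q$ for the marks under which their sum is almost $M_m$, and whose density is small enough for Lemma~\ref{lem:second}.

\begin{proof}
Write $\ell_j=\ell_{j,m}$ and $\rho_j=\rho_{j,m}$. Sums over $i$ run over attachment steps $i\le m$.

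\emph{Step 1: slowing down the optimal path.}
Let $\sigma=\check\ell_m'$ and $\mathcal E(t)=\int_0^t\sigma$. For a universal constant $\Lambda\ge1$ chosen in Step 3, put
\[
b(y)=\big(y-\Lambda y^{1/3}-\Lambda s\big)_+,\qquad y\ge0 .
\]
This function is convex and nondecreasing. It vanishes on an interval $[0,y_0]$ with $1\le y_0\le Cs$, and $1-b'(y)=\Lambda y^{-2/3}/3$ for $y>y_0$. Hence $\int_0^\infty(1-b')^2\le Cs$.

The function $b\circ\mathcal E$ is convex with slopes in $[0,1]$. So the relations
\[
p_iJ(\varphi_i)=b(\mathcal E(\h_i))-b(\mathcal E(\h_{i-1}))
\]
define numbers $\varphi_i\in[0,1]$ that are nondecreasing along the attachment steps. By concavity of $\Psi$, we have $p_ie^{\varphi_i}\ge\int_{\h_{i-1}}^{\h_i}\Psi(b'(\mathcal E)\sigma)$, and $\Psi(\sigma)-\Psi(\gamma\sigma)\le(1-\gamma)(\Psi(\sigma)-1)$ for $\gamma\in[0,1]$. Using \eqref{eq:J} and the Cauchy--Schwarz inequality,
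\begin{equation}\label{eq:loss}
M_m-\sum_ip_ie^{\varphi_i}\le3\int_0^{\h_m}\big(1-b'(\mathcal E)\big)\sqrt\sigma\,\mathrm dt\le3\sqrt\h\,\Big(\int_0^\infty(1-b')^2\Big)^{1/2}\le C\sqrt{s\h}.
\end{equation}

Let $j_0+1$ be the first attachment step with $\varphi_i\ge\eta$, and let $j_0=m$ if there is none. Then
\begin{equation}\label{eq:start}
\sum_{i\le j_0}p_ie^{\varphi_i}\le\h_{j_0}+2\eta\h .
\end{equation}
By Chernoff's bound, the event $\mathcal B=\{\sum_{i\le j_0}\xi_i<\h_{j_0}-\sqrt{2s\h}\}$ satisfies $P(\mathcal B)\le e^{-s}$. If $j_0=m$, a uniform vertex of $\A_m$ already proves the proposition. So assume $j_0<m$.

Put $c_j=\sum_{j_0<i\le j}p_iJ(\varphi_i)$. For $j>j_0$ we have $0<c_j\le b(\mathcal E(\h_j))\le b(\ell_j)$, whence
\begin{equation}\label{eq:slack}
c_j\le\ell_j-\Lambda\ell_j^{1/3}-\Lambda s .
\end{equation}
In particular $\ell_j\ge1$, so $\rho_j\le1$. Since $\kappa_j\le1/S_j\le\rho_j$, we also have $\rho_{j-1}\le2\rho_j$. Thus $\rho_{j_0}\le2$.

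\emph{Step 2: the law $Q$.}
Let $Q_0$ be the product law obtained from $P$ by replacing $p_i$, for attachment steps $i>j_0$, by
\[
q_i=\frac{p_ie^{\varphi_i}}{1+p_i(e^{\varphi_i}-1)}.
\]
Put $Z_j=\sum_{j_0<i\le j}\varphi_i(\xi_i-q_i)$. The density of $Q_0$ with respect to $P$ on the first $j$ coordinates is $\exp(Z_j+\sum_{j_0<i\le j}d_i)$, where $d_i=\varphi_iq_i-\ln(1+p_i(e^{\varphi_i}-1))$. As a function of $\varphi_i$, the quantity $d_i$ vanishes at $0$ and has derivative $\varphi_iq_i(1-q_i)\le p_i\varphi_ie^{\varphi_i}$. Hence $d_i\le p_iJ(\varphi_i)$, and the density is at most $e^{Z_j+c_j}$.

Under $Q_0$, the increments of $Z$ are independent, centred and bounded by $1$, and $\Var(Z_j)\le6c_j$ by \eqref{eq:J}. Apply Lemma~\ref{lem:tube} to these increments, leaving the first $j_0$ coordinates untouched. We obtain a law $Q$ whose density $F=\mathrm dQ/\mathrm dP$ depends only on the coordinates $i>j_0$. In the notation of Lemma~\ref{lem:second}, it satisfies, for all $j>j_0$,
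\begin{equation}\label{eq:Q}
|Z_j|\le C_1(1+c_j)^{1/3}\quad Q\text{-a.s.},\qquad\|F_j\|_\infty\le\exp\big(c_j+C_1(1+c_j^{1/3})\big).
\end{equation}
The universal constant $C_1$ does not depend on $\Lambda$.

\emph{Step 3: the second moment.}
Choose $\Lambda=C_1+1$. Put $\omega(\rho)=\exp(-(\ln^+(1/\rho))^{1/3})$, which is nondecreasing in $\rho$. By \eqref{eq:slack} and \eqref{eq:Q}, for $j>j_0$,
\[
\|F_j\|_\infty\le\exp\big(\ell_j-\ell_j^{1/3}-s\big)\le2e^{-s}\,\omega(\rho_j)/\rho_j .
\]
Recall that $1/S_m=\rho_m$, that $\kappa_j=\rho_{j-1}-\rho_j$ and that $\rho_{j-1}\le2\rho_j$. Lemma~\ref{lem:second} therefore gives
\[
\Var(W)\le2e^{-s}+16e^{-s}\int_0^2\frac{\omega(\rho)}\rho\,\mathrm d\rho\le Ce^{-s}.
\]

\emph{Step 4: the height under $Q$.}
We have $q_i\ge p_ie^{\varphi_i}-6p_i^2$ and $\sum_{i>j_0}p_i^2\le\rho_{j_0}\le2$. Next, by \eqref{eq:abel} applied to $\pm Z$ and by \eqref{eq:Q}, we have $Q$-almost surely
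\[
\Big|\sum_{i>j_0}(\xi_i-q_i)\Big|\le\frac{C_1}\eta+C_1\sum_{i>j_0}\frac{(1+c_i)^{1/3}-(1+c_{i-1})^{1/3}}{\varphi_i}.
\]
Since $c_i-c_{i-1}\le p_i\varphi_i^2$, the Cauchy--Schwarz inequality bounds the $i$-th term of the last sum by
\[
\sqrt{p_i}\,\Big(\int_{c_{i-1}}^{c_i}(1+y)^{-4/3}\,\mathrm dy\Big)^{1/2}.
\]
A second application bounds the sum by $\sqrt{3\h}$. Also $1/\eta\le\sqrt\h$. Together with \eqref{eq:loss} and \eqref{eq:start}, this shows that
\[
\sum_i\xi_i\ge M_m-C\sqrt{s\h}\qquad\text{whenever }F(\xi)>0\text{ and }\xi\notin\mathcal B .
\]
If no vertex of $\A_m$ reaches this height, then $W$ equals $W'=S_m^{-1}\sum_{v\in\A_m}(F\mathbf 1_{\mathcal B})(\xi(v))$. Now $\E[W']=Q(\mathcal B)=P(\mathcal B)\le e^{-s}$. The probability of this event is thus at most $\P(W<1/2)+\P(W'\ge1/2)\le Ce^{-s}$.
\end{proof}

Theorem~\ref{thm:formula} follows from Proposition~\ref{prop:upper} and from Proposition~\ref{prop:lower}, applied to an $m$ with $M_m=\M(\x)$.

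\subsection{Application: the logarithmic and polynomial regimes}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
By \eqref{eq:hN}, $\M(\x^n)\geq\h_n\to\infty$. Theorem~\ref{thm:formula} and Lemma~\ref{lem:primal}(iii) give the convergence in $\mathbb L^p$.

For prefixes of one sequence, both the height and $\M(\x^n)$ are nondecreasing in $n$. For each integer $k\ge2$, apply Theorem~\ref{thm:formula} with $s=2\ln k$ to the first and the last $n$ such that $\M(\x^n)\in[k,k+1)$, if there are any. The Borel--Cantelli lemma and monotonicity give almost sure convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Put $\gamma=(2\alpha-1)_+$. By Theorem~\ref{thm:formula}, it suffices to show that $(\M(\x^n)-\h_n)/\sqrt{\h_n\ln n}\to\sqrt{2\gamma}$. By \cite[Lemma 4.2]{BBKKb}, for $t\in[0,1]$ and $0<a<b<1$,
\[
n^{\alpha-1}\h_{\lfloor tn\rfloor}\to\int_0^t\frac1{2f},\qquad n^{2\alpha-1}\sum_{an<i\le bn}\kappa_i\to\int_a^b\frac1{2f^2}.
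\]
Thus $\h_{\lfloor tn\rfloor}/\h_n\to G(t)$ for an increasing homeomorphism $G$ of $[0,1]$. We use Lemma~\ref{lem:primal}(i), and note that the total cost of feasible speeds is at most $\ln(n+2)$. Fix a small $\e>0$.

If $m\le(1-\e)n$, then $M_m\le\h_m+3\sqrt{\h_n\ln(n+2)}<\h_n$ for large $n$. If $m>(1-\e)n$, the steps up to $\lfloor(1-2\e)n\rfloor$ cost at most $\gamma\ln n+O(1)$. Applying Jensen's inequality and \eqref{eq:J} before and after that time, we get, uniformly in such $m$,
\[
M_m-\h_n\le\Big(\sqrt{2\gamma}+3\sqrt{1-G(1-2\e)}+o(1)\Big)\sqrt{\h_n\ln n}.
\]

For the lower bound we may assume $\alpha>1/2$, since $M_n\ge\h_n$. The additional assumption gives $\rho_{\lfloor\e n\rfloor,n}=O(n^{1-2\alpha})$. So we may use speed $1$ up to time $\e n$, and then a constant speed of total cost $\gamma\ln n-O(1)$. This gives $M_n-\h_n\ge(1-o(1))\sqrt{2\gamma(1-G(\e))\h_n\ln n}$. Now let $\e\to0$.
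\end{proof}

\section{Height: comparison with the recursive tree}\label{sec:comparison}

We now prove Theorem~\ref{thm:shortest}. We view $(\Rec_N)_{N\geq1}$ as one growing tree, and write $\HR_N=\Height(\Rec_N)$ and $r_N=\E[\HR_N]$. By \cite[Corollary 1.3]{AF13},
\begin{equation}\label{eq:AF}
r_N=e\ln N-\tfrac32\ln\ln N+O(1),\qquad \P(|\HR_N-r_N|\ge t)\le Ce^{-t/6}\quad(N\ge1,\ t\ge0).
\end{equation}
In particular, $r_N-r_q\le3\ln(N/q)+C$ for $1\le q\le N$.

\subsection{A recursive tree inside the tree with freezing}

We measure the amount of freezing up to time $m$ by
\[
D_m=\sum_{i\le m}\frac{\mathbf 1_{x_i=-1}}{S_{i-1}}.
\]
The idea of comparing $\T_m$ with $\Rec_{S_m}$ comes from \cite{BBCKK}. The next lemma also identifies a gain in height.

\begin{lemma}\label{lem:skeleton}
One can couple $\T_m$ with $\Rec_{S_m}$ so that the following hold.
\begin{itemize}
\item[(i)] There is a bijection from the vertices of $\Rec_{S_m}$ to $\A_m$ that does not decrease heights.
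\item[(ii)] $\Height(\T_m)\ge\HR_{S_m}+B$, where $B$ is distributed as a sum of independent Bernoulli variables of parameters $1/S_{i-1}$, indexed by the freezing steps $i\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
Reveal the steps backwards from $m$, as in Sec.~\ref{ssec:reverse}. At time $i$, the lineages split the numbered set $\A_m$ into $K_i=\#\A_{i,m}$ blocks. Call step $i$ a \emph{merger} if the new vertex and its parent both lie in $\A_{i,m}$, an \emph{insertion} if only the new vertex does, and \emph{void} otherwise. Given the later steps, each ordered pair of blocks merges with probability $\kappa_i$, and each block receives an insertion with probability $(S_i-K_i)\kappa_i$.

The probabilities of the three types depend only on $i$ and $K_i$, and $K_i$ is determined by the types already seen. So, given the whole sequence of types, the successive pairs and blocks are chosen uniformly. The sequence of the $S_m-1$ ordered mergers is therefore independent of the types, and has the same law as when there is no freezing. It thus builds a copy $\Rec$ of $\Rec_{S_m}$ on the set $\A_m$: at each merger, the root of the child block is attached to the root of the parent block. For $v\in\A_m$, the height $\Ht(v)$ is the height of $v$ in $\Rec$ plus the number $B(v)$ of insertions received by the blocks containing $v$. This proves (i).

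Given the types and the mergers, an insertion at step $i$ hits the block of a given $v$ with probability $1/K_i$, independently over $i$. Suppose that $v$ is selected using only the sequence of mergers and independent randomness. Then $B(v)$ is independent of $(\Rec,v)$, and its law does not depend on the selection rule. To find this law, take $v$ uniform. Its heights in $\Rec$ and in $\T_m$ are both sums of independent Bernoulli variables, so for $z>0$,
\[
\E[z^{B(v)}]\prod_{q=2}^{S_m}\Big(1+\frac{z-1}q\Big)=\prod_{i\le m,\ x_i=1}\Big(1+\frac{z-1}{S_i}\Big).
\]
For $q\ge2$, the number of steps of the walk from $q-1$ to $q$ exceeds the number of steps from $q$ to $q-1$ by $\mathbf 1_{q\le S_m}$. Cancelling factors gives the announced law. Selecting a highest vertex of $\Rec$ proves (ii).
\end{proof}

For $\x\in\mathbb X_N$ of length $n$, put
\[
\Gamma(\x)=\max_{0\le m\le n}\Big(\frac{D_m}2-3\ln\frac N{S_m}\Big).
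\]

\begin{lemma}\label{lem:gamma}
Let $\x\in\mathbb X_N$ and $\Gamma=\Gamma(\x)$.
\begin{itemize}
\item[(i)] For every $m$, at most $8Ne^{\Gamma/3-D_m/6}$ vertices are active at time $m$ or created later. In particular $\Gamma\ge-3\ln8$.
\item[(ii)] For all $t\ge0$, we have $\P\big(\Height(\T(\x))\le r_N+\Gamma-t\big)\le Ce^{-t/12}$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of vertices in (i) is $S_n+\sum_{i>m}S_{i-1}(D_i-D_{i-1})$. We have $S_i\le Ne^{\Gamma/3-D_i/6}$ and $D_i-D_{i-1}\le1/2$. So this number is at most
\[
Ne^{\Gamma/3}\Big(e^{-D_m/6}+e^{1/12}\int_{D_m}^\infty e^{-y/6}\,\mathrm dy\Big)\le8Ne^{\Gamma/3-D_m/6}.
\]
For $m=0$ the number is $N$, which gives the bound on $\Gamma$.

For (ii), apply Lemma~\ref{lem:skeleton} at an $m$ attaining $\Gamma$. Then $r_{S_m}+D_m/2\ge r_N+\Gamma-C$. Since $\E[e^{-B}]\le e^{-D_m/2}$, we have $\P(B\le D_m/2-t/2)\le e^{-t/2}$. By \eqref{eq:AF}, $\P(\HR_{S_m}\le r_{S_m}-t/2)\le Ce^{-t/12}$.
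\end{proof}

Lemma~\ref{lem:gamma} already shows that freezing lowers the height by at most $O(1)$. To remove this last error we work in continuous time.

\subsection{Two properties of the Yule tree}

In the Yule tree, every vertex produces children at rate $1$. Its successive states form the chain $(\Rec_N)$, which is independent of the jump times. Its size at time $t$ is geometric with mean $e^t$. Let $u_j(t)$ be the probability that its height at time $t$ is at least $j$. Then $u_j\equiv1$ for $j\le0$. The children of the root arrive as a Poisson process, so for $j\ge1$ we have $1-u_j(t)=\exp(-\int_0^tu_{j-1})$. Equivalently,
\begin{equation}\label{eq:ode}
u_j'=(1-u_j)u_{j-1},\qquad u_j(0)=0 .
\end{equation}

\begin{lemma}\label{lem:convex}
If $u_{j-1}(T)\le1/9$, then $y\mapsto u_j(\ln y)$ is convex on $[1,e^T]$.
\end{lemma}

\begin{proof}
We first prove a steepness estimate, of the kind used for the KPP equation \cite{McK75}. Put
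\[
\chi(u)=\frac{3u}{2+3u},\qquad\Phi(u)=\frac{3(1-u)}{2+3u},
\]
so that $(1-u)\chi(u)=u\Phi(u)$ and $\Phi$ is decreasing. We claim that $u_{j-1}\ge\chi(u_j)$ for all $j\ge1$. By \eqref{eq:ode}, this implies $u_j'\ge u_j\Phi(u_j)$.

The claim is clear for $j=1$. Let $j\ge2$, assume it for $j-1$, and put $w=u_{j-1}$ and $z=\chi(u_j)$. For $u\in[0,1]$,
\[
(1-u)\chi'(u)=\frac{6(1-u)}{(2+3u)^2}\le\frac6{4+15u}=\Phi(\chi(u)).
\]
So at any time when $w<z$, we have $z'\le w\Phi(z)\le w\Phi(w)\le w'$. Since $w(0)=z(0)=0$, it follows that $w\ge z$ at all times, which proves the claim.

Now assume $u_{j-1}(T)\le1/9$, which forces $j\ge2$. On $[0,T]$, the function $w=u_{j-1}$ satisfies $\Phi(w)\ge8/7\ge1+w$. Hence
\[
u_j''-u_j'=(1-u_j)(w'-w^2-w)\ge0,
\]
which is the required convexity.
\end{proof}

\begin{lemma}\label{lem:cont}
We have $\lim_{\e\to0}\limsup_{N\to\infty}\P\big(\HR_{\lfloor(1-\e)N\rfloor}\ne\HR_N\big)=0$.
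\end{lemma}

\begin{proof}
Let $L_N$ be the number of highest vertices of $\Rec_N$. Run the Yule dynamics from $\Rec_N$ for one unit of time, and let $\Delta_N$ be the increase of the height. The new size is at most $3N$ with high probability, so $(\Delta_N)$ is tight by \eqref{eq:AF}. On the other hand,
\[
\P(\Delta_N\ge j\mid\Rec_N)\ge1-(1-u_j(1))^{L_N},\qquad u_j(1)>0 .
\]
Hence $\P(L_N\ge1/u_j(1))\le2\P(\Delta_N\ge j)$, and $(L_N)$ is tight.

The height can change between sizes $N'<N$ only if some new vertex attaches to a highest vertex of $\Rec_{N'}$. Given $\Rec_{N'}$, this has probability at most $L_{N'}(N-N')/N'$.
\end{proof}

\subsection{Asymptotic stochastic domination}

\begin{proof}[Proof of Theorem~\ref{thm:shortest}]
Take arbitrary $\x=\x^N\in\mathbb X_N$ and integers $k=k_N$, and write $\Height=\Height(\T(\x))$. The first assertion amounts to
\begin{equation}\label{eq:goal}
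\limsup_{N\to\infty}\big(\P(\Height<k)-\P(\HR_N<k)\big)\le0 .
\end{equation}

\emph{Step 1: reduction to bounded freezing.}
We may pass to subsequences. If $k-r_N\to+\infty$, the second probability tends to $1$. If $k-r_N-\Gamma(\x)\to-\infty$, the first tends to $0$ by Lemma~\ref{lem:gamma}(ii). Since $\Gamma(\x)$ is bounded below, we may therefore assume that both $k-r_N$ and $\Gamma(\x)$ are bounded.

Fix $\e\in(0,1/10)$. From now on, implicit constants may depend on $\e$ and on these bounds. Choose a constant $D^*$ with $8e^{\Gamma(\x)/3-D^*/6}\le\e$ for all $N$. Cut the sequence at the first time when $D_m\ge D^*$, if there is one. This can only lower the height. By Lemma~\ref{lem:gamma}(i), at least $(1-\e)N$ vertices remain. We keep the notation $\x$ for the shortened sequence and $n$ for its length, so that $D_n=O(1)$.

A freezing step lowers $\ln S$ by at most $2/S_{i-1}$. So the total decrease of $\ln S$ is $O(1)$. Put $N_0=\lfloor\sqrt N\rfloor$. At most $N_0D_n$ freezing steps occur while $S\le N_0$. Hence, for large $N$, the walk reaches $N_0$ at some first time $m_0$, and only $O(\sqrt N)$ vertices exist by then. After $m_0$ there are at least $(1-2\e)N$ attachment steps, and $1/S_i=O(N^{-1/2})$ uniformly.

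An attachment step raises $\ln S$ by at least $1/(2S_{i-1})$, so $\sum_{i>m_0}1/S_{i-1}=O(\ln N)$. Consequently
\begin{equation}\label{eq:var}
\sum_{i>m_0}S_{i-1}^{-2}\longrightarrow0 .
\end{equation}

\emph{Step 2: two clocks.}
Perform the steps after $m_0$ in continuous time. During each step, every active vertex rings at rate $1$. The first vertex to ring is the one picked, and the step then ends. Step $i$ thus lasts an exponential time of mean $1/S_{i-1}$, and these durations are independent.

At any moment, let $t$ be the time spent so far in attachment steps, and $d$ the time spent in freezing steps. Let $t_i,d_i$ be their values at the end of step $i$, with $t_{m_0}=d_{m_0}=0$, and let $\bar t_i,\bar d_i$ be the means of $t_i,d_i$. By \eqref{eq:var}, for large $N$,
\begin{equation}\label{eq:logS}
\big|\ln(S_i/N_0)-\bar t_i+\bar d_i\big|\le\e\qquad(m_0\le i\le n).
\end{equation}
By \eqref{eq:var} and Kolmogorov's inequality, the event
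\[
\mathcal U=\big\{t_{i-1}\ge\bar t_i-\e\ \text{ and }\ d_i\le\bar d_i+\e\ \text{ for all }m_0<i\le n\big\}
\]
has probability tending to $1$.

We now define an auxiliary random variable, which plays the role of the lifetime of a vertex. Let $\bar\zeta\in[0,\bar t_n]$ have the law given by
\[
\P(\bar\zeta>t)=e^{-\bar d_{i-1}}\qquad\text{for }t\in[\bar t_{i-1},\bar t_i),\quad i>m_0\text{ an attachment step}.
\]
Independently of $\bar\zeta$, set $\zeta=(\bar\zeta-\e)_+$ with probability $e^{-\e}$, and $\zeta=0$ otherwise. By \eqref{eq:logS},
\[
\E[e^{\bar\zeta}]\ge\int_0^\infty e^t\,\P(\bar\zeta>t)\,\mathrm dt\ge\sum_{i>m_0,\ x_i=1}\frac{e^{\bar t_{i-1}-\bar d_{i-1}}}{S_{i-1}}\ge e^{-\e}(1-2\e)\frac N{N_0}.
\]
Since $\E[e^\zeta]\ge e^{-2\e}\E[e^{\bar\zeta}]$, we obtain
\begin{equation}\label{eq:zeta}
\E[e^\zeta]\ge(1-5\e)N/N_0=:e^{T},\qquad 0\le\zeta\le\bar t_n\le\ln N_0+O(1).
\end{equation}
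On $\mathcal U$, at every moment of step $i$ we have $\P(\zeta>t)\le e^{-\e}\P(\bar\zeta>\bar t_i)\le e^{-\e-\bar d_i}\le e^{-d}$. Thus, on $\mathcal U$,
\begin{equation}\label{eq:mass}
e^d\,\P(\zeta>t)\le1\ \text{ at all times},\qquad\text{and}\qquad\P(\zeta>t_n)=0 .
\end{equation}
Here and below, probabilities and expectations involving $\zeta$ are taken with $t$ and $d$ held fixed.

\emph{Step 3: a product supermartingale.}
Put $w_j(t,d)=e^d\,\E[u_j((\zeta-t)_+)]$ for $j\ge1$, and $w_j=1$ for $j\le0$. Consider the process
\[
\Pi=\prod_{v\text{ active}}\big(1-w_{k-\Ht(v)}(t,d)\big).
\]
Stop it when there is an active vertex of height at least $k$, when $e^d\P(\zeta>t)$ first exceeds $1$, or at the end of step $n$, whichever comes first. The quantity $e^d\P(\zeta>t)$ has no upward jumps, so all the factors stay in $[0,1]$. The functions $w_j$ are locally Lipschitz and there are finitely many jumps. To show that the stopped process is a supermartingale, it is thus enough to check that its drift is nonpositive.

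The drift is a sum over the active vertices $v$. With $j=k-\Ht(v)\ge1$, the term of $v$ is the product of the other factors times
\[
\begin{cases}
-\partial_dw_j+w_j&\text{during a freezing step},\\
-\partial_tw_j-(1-w_j)w_{j-1}&\text{during an attachment step}.
\end{cases}
\]
The first expression is zero. For the second, consider the measure $e^d\,\P(\zeta-t\in\cdot\,,\ \zeta>t)$. It has mass at most $1$, and we complete it to a probability measure $\mu$ by an atom at $0$. Then $\int u_l\,\mathrm d\mu=w_l$ for every $l$. By \eqref{eq:ode},
\[
-\partial_tw_j\le\int(1-u_j)u_{j-1}\,\mathrm d\mu\le\int(1-u_j)\,\mathrm d\mu\int u_{j-1}\,\mathrm d\mu=(1-w_j)w_{j-1}.
\]
The second inequality is Chebyshev's association inequality, as $1-u_j$ is nonincreasing and $u_{j-1}$ is nondecreasing. So the drift is nonpositive.

On $\mathcal U\cap\{\Height<k\}$, by \eqref{eq:mass}, the process runs to the end of step $n$ and its final value is $1$. Hence the probability of this event is at most the mean of the initial value of $\Pi$. That value is a nonincreasing function of the heights of the vertices of $\A_{m_0}$. By Lemma~\ref{lem:skeleton}(i),
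\begin{equation}\label{eq:product}
\P(\Height<k)\le\E\Big[\prod_{v\in\Rec_{N_0}}\big(1-w_{k-\Ht(v)}(0,0)\big)\Big]+o(1).
\end{equation}

\emph{Step 4: convexity.}
By \eqref{eq:AF} and \eqref{eq:zeta}, the height of the Yule tree at time $\bar t_n$ is at most $r_{N_0}+O_{\P}(1)$. On the other hand, by \eqref{eq:AF},
\[
k-\HR_{N_0}-r_{N_0}=r_N-2r_{N_0}+O_{\P}(1)=\tfrac32\ln\ln N+O_{\P}(1).
\]
So, with probability tending to $1$, we have $u_{k-\Ht(v)-1}(\bar t_n)\le1/9$ for all $v\in\Rec_{N_0}$. On this event, Lemma~\ref{lem:convex}, Jensen's inequality and \eqref{eq:zeta} give, for $j=k-\Ht(v)$,
\[
w_j(0,0)=\E[u_j(\zeta)]\ge u_j\big(\ln\E[e^\zeta]\big)\ge u_j(T).
\]
Inserting this in \eqref{eq:product}, we get
\[
\P(\Height<k)\le\E\Big[\prod_{v\in\Rec_{N_0}}\big(1-u_{k-\Ht(v)}(T)\big)\Big]+o(1)=\P(\HR_{N'}<k)+o(1).
\]
Here $N'$ is the size reached by the Yule dynamics started from $\Rec_{N_0}$ and run for time $T$. It is independent of the chain $(\Rec_q)_q$, and it is a sum of $N_0$ independent geometric variables of mean $e^T$. So $N'/N\to1-5\e$ in probability, and
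\[
\P(\Height<k)\le\P\big(\HR_{\lfloor(1-6\e)N\rfloor}<k\big)+o(1).
\]
Letting $\e\to0$ and using Lemma~\ref{lem:cont} proves \eqref{eq:goal}.

\emph{Step 5: expectations.}
For any $\x\in\mathbb X_N$,
\[
r_N-\E[\Height(\T(\x))]=\sum_{k\ge1}\big(\P(\HR_N\ge k)-\P(\Height(\T(\x))\ge k)\big).
\]
The $k$-th term is at most $Ce^{-|k-r_N|/12}$, by \eqref{eq:AF} if $k\ge r_N$ and by Lemma~\ref{lem:gamma} otherwise. By the first assertion it is also at most $o(1)$, uniformly in $k$ and $\x$. The sum is therefore at most $o(1)$, uniformly in $\x$. The sequence without freezing belongs to $\mathbb X_N$, so the minimal expected height is $r_N-o(1)$.
\end{proof}

\appendix

\section{Confining a random walk to a tube}\label{sec:tube}

\begin{lemma}\label{lem:tube}
Under a law $Q_0$, let $X_1,\dots,X_m$ be independent and centred, with $|X_i|\le1$. Put $Z_j=X_1+\dots+X_j$ and $V_j=\Var(Z_j)$. There is a law $Q\ll Q_0$ such that, for every $j$:
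\begin{itemize}
\item[(i)] $|Z_j|\le C(1+V_j^{1/3})$ holds $Q$-almost surely;
\item[(ii)] the density of $Q$ with respect to $Q_0$ on $\sigma(X_1,\dots,X_j)$ is at most $\exp\big(C(1+V_j^{1/3})\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut the indices into consecutive blocks, closing the $k$-th block as soon as its variance reaches $k^2$. The last block may be incomplete. Block $k$ has variance at most $2k^2$. If $j$ lies in block $k$, then $V_j\ge(k-1)^3/3$, so $k\le1+(3V_j)^{1/3}$.

Let $\Delta$ be the sum over a complete block and $\sigma^2\ge1$ its variance. Then $\E[\Delta^4]\le3\sigma^4+\sigma^2\le4\sigma^4$, and H\"older's inequality gives $\E|\Delta|\ge\sigma/2$. As $\Delta$ is centred, $\E[\Delta_+]=\E[\Delta_-]\ge\sigma/4$. By the Cauchy--Schwarz inequality, each of the events $\{\Delta\ge0\}$ and $\{\Delta\le0\}$ has probability at least $1/16$. By Kolmogorov's inequality, the partial sums within block $k$ leave $[-8k,8k]$ with probability at most $1/32$.

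Define $Q$ by sampling the blocks in order. Block $k$ is drawn from its law under $Q_0$, conditioned on two requirements:
\begin{itemize}
\item[--] its partial sums stay in $[-8k,8k]$;
\item[--] if it is complete, the product of its sum and the current value of $Z$ is nonpositive.
\end{itemize}
Whatever the past, the conditioning event has probability at least $1/32$. So the density on the first $k$ blocks is at most $32^k$. Taking conditional expectations, the same bound holds on $\sigma(X_1,\dots,X_j)$ for every $j$ in block $k$. This gives (ii).

By induction, $|Z|\le8k$ at the end of a complete block $k$. Hence $|Z_j|\le16k$ throughout block $k$, which gives (i).
\end{proof}

\end{document}
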